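# A short proof that ratios of log-gamma partition functions converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Rassoul-Agha, Seppäläinen and Yilmaz proved that ratios of point-to-point partition functions of the log-gamma polymer converge almost surely, that their logarithms converge in every $L^p$, and that the limits form the unique gamma system compatible with the environment. We give a short, self-contained proof of the full theorem. It rests on one lower bound for the ratios, whose error is summable in every $L^p$, and on a comparison of expectations. It needs no shape theorem, no ergodic theorem and no coupling of stationary models.

## 1. Introduction

In a directed polymer model, the quenched distribution of a step of the path is given by a ratio of two partition functions with a common endpoint. Infinitely long polymers exist when these ratios converge as the endpoint recedes. The logarithms of the limits are the Busemann functions of the model.

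For the log-gamma polymer of Seppäläinen [9], convergence was proved by Georgiou, Rassoul-Agha, Seppäläinen and Yilmaz [5, Theorem 4.1]. From that theorem they derive the limits of the polymer measures and the solution of a variational formula for the free energy. We prove the theorem again, in full, as Theorem 3.1. The argument has two parts.

(i) *One inequality.* Take a stationary system of weights and an endpoint at distance $N$, in a cone to the right of the characteristic direction of the system. The horizontal ratio of partition functions is then at least $e^{-R_N}$ times the stationary edge weight, where $\sum_N R_N$ lies in every $L^p$. This bound gives both the almost sure comparison and a dominating function for the $L^p$ limit.

(ii) *One comparison of expectations.* We define the limit variables outright, for all parameters $\lambda$, as lower limits of the ratios. By (i) and symmetry, the horizontal and vertical lower limits have means at least $\lambda$ and $\rho-\lambda$. Their sum is at most a weight of mean $\rho$. So equality holds, and the ratios converge.

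Several stages of the proof in [5] are thereby removed. These are the partition functions with north and east boundaries, the relocation of exit points, the monotone couplings of systems with different parameters, the extension from a countable dense set of parameters, and the separate proof of uniform integrability. The only estimate left is a fractional moment bound at a single lattice point.

The method of [5] was adapted to the exponential corner growth model in [10] and to the beta random walk in [2]. The closest simplification known to us is that of Alberts, Rassoul-Agha and Simper [1] for the O'Connell–Yor polymer. They work with a single type of boundary condition and obtain almost sure limits with the help of a local shape theorem. Janjigian and Rassoul-Agha [6, Theorem 3.8] prove almost sure limits for general i.i.d. weights under differentiability hypotheses on the free energy, which hold in the log-gamma case. Their proof uses shape theorems and a Busemann process built by weak limits on an extended probability space. Strong existence and uniqueness of that process is derived in [7] from a structure theory of Gibbs measures.

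The raw materials below are known. Squeezing the ratios between stationary ones is the idea of [5], and versions of identity (2.4) appear in [1, 5, 6]. The Burke property, and the use of a second stationary parameter as an upper bound, come from [9]. Sharper exit point bounds from exponential moments are obtained in [4]. The path-switching argument goes back to [8]. What we add is the form (i) of the comparison and the argument (ii), which together make the remaining machinery unnecessary.

### Organization of the paper

Section 2 defines the model and its gamma systems. Section 3 states and proves the theorem. The Appendix proves a comparison lemma and the moment bound. No result of the papers above is assumed.

### Notation and conventions

$\mathbb N=\{1,2,\dots\}$ and $\mathbb Z_+=\{0,1,\dots\}$. For $x=(x_1,x_2)$ we write $|x|=|x_1|+|x_2|$, and $x\le y$ is meant coordinatewise. $\Pi_{x,v}$ is the set of lattice paths from $x$ to $v$ with steps $e_1=(1,0)$ and $e_2=(0,1)$. The $\mathrm{Gamma}(a)$ distribution has density $t^{a-1}e^{-t}/\Gamma(a)$ and mean $a$, and the logarithm of such a variable has all moments. We put $\Psi_0=\Gamma'/\Gamma$ and $\Psi_1=\Psi_0'$. The function $\Psi_1$ is positive and strictly decreasing on $(0,\infty)$. The $L^p(\mathbb P)$ norm is $\|\cdot\|_p$.

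## 2. The log-gamma polymer

Fix $0<\rho<\infty$. For positive weights $w=\{w_x:x\in\mathbb Z_+^2\}$ let

$$
Z_{x,v}=\sum_{\gamma\in\Pi_{x,v}}\ \prod_{k=0}^{|v-x|-1}w_{\gamma_k}^{-1}. \tag{2.1}
$$

Thus $Z_{x,x}=1$, and $Z_{x,v}=0$ unless $x\le v$. Splitting according to the first step gives

$$
w_xZ_{x,v}=Z_{x+e_1,v}+Z_{x+e_2,v},\qquad v\ne x. \tag{2.2}
$$

In the log-gamma polymer the weights are i.i.d. $\mathrm{Gamma}(\rho)$. Its stationary version is described by the following notion from [5, Definition 3.1].

**Definition 2.1.** Let $0<\lambda<\rho$. Positive random variables
$$(\xi,\eta,\zeta,w)=\{\xi_x,\ \eta_{x-e_2},\ \zeta_{x-e_1},\ w_{x-e_1-e_2}:x\in\mathbb N^2\}$$
form a $(\lambda,\rho)$ *gamma system* if the following hold.

(a) Almost surely, for all $x\in\mathbb N^2$,

$$
\eta_x=\xi_x\frac{\eta_{x-e_2}}{\eta_{x-e_2}+\zeta_{x-e_1}},\qquad
\zeta_x=\xi_x\frac{\zeta_{x-e_1}}{\eta_{x-e_2}+\zeta_{x-e_1}},\qquad
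w_{x-e_1-e_2}=\eta_{x-e_2}+\zeta_{x-e_1}. \tag{2.3}
$$

(b) $\eta_x\sim\mathrm{Gamma}(\lambda)$, $\zeta_x\sim\mathrm{Gamma}(\rho-\lambda)$ and $\xi_x,w_x\sim\mathrm{Gamma}(\rho)$.

(c) The variables $\{\xi_{i,j},\eta_{i,0},\zeta_{0,j}:i,j\in\mathbb N\}$ are independent.

We need the following part of the Burke property [9], and include its standard proof.

**Lemma 2.2.** *A $(\lambda,\rho)$ gamma system exists for each $\lambda\in(0,\rho)$. In any such system the weights $w$ are i.i.d., the $\eta$ variables in any one row are i.i.d., and the $\zeta$ variables in any one column are i.i.d.*

*Proof.* Take independent variables as in (c), with the marginals in (b), and define the rest by (2.3). Every gamma system arises in this way.

If $A,B,G$ are independent gamma variables with parameters $\lambda,\rho-\lambda,\rho$, then $A+B$, $A/(A+B)$ and $G$ are independent, and the first and third are both $\mathrm{Gamma}(\rho)$. In these coordinates the map
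$$(\eta_{x-e_2},\zeta_{x-e_1},\xi_x)\mapsto(\eta_x,\zeta_x,w_{x-e_1-e_2})$$
exchanges the first and third entries. Hence it preserves the law of $(A,B,G)$.

Apply this map at the points of $\{1,\dots,m\}\times\{1,\dots,n\}$ in lexicographic order. Each application replaces three members of an independent family by three variables with the same joint law. We begin with $\{\eta_{i,0},\zeta_{0,j},\xi_{i,j}\}$ and end with $\{\eta_{i,n},\zeta_{m,j},w_{i-1,j-1}\}$, where $1\le i\le m$ and $1\le j\le n$. Since $m,n$ are arbitrary, this proves (b) and the stated independence. ∎

By (2.3), $\eta_{x-e_2}\zeta_x=\zeta_{x-e_1}\eta_x$. So a gamma system determines a positive function $H$ on $\mathbb Z_+^2$ through
$$H_0=1,\qquad H_{x+e_1}=\eta_{x+e_1}H_x,\qquad H_{x+e_2}=\zeta_{x+e_2}H_x .$$
The last equation in (2.3) reads $H_x=w_x^{-1}(H_{x+e_1}+H_{x+e_2})$. Iterating it gives

$$
H_x=\sum_{y\in\mathbb Z_+^2:\ |y|=n}Z_{x,y}H_y\qquad\text{for all }n\ge|x|. \tag{2.4}
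$$

The characteristic direction of $(\lambda,\rho)$ is $(u(\lambda),1-u(\lambda))$, where

$$
u(\lambda)=\frac{\Psi_1(\rho-\lambda)}{\Psi_1(\lambda)+\Psi_1(\rho-\lambda)}\in(0,1).
$$

The function $u$ is strictly increasing and $u(\rho-\lambda)=1-u(\lambda)$. We say that $v\to\infty$ *in direction* $\lambda$ if $|v|\to\infty$ and $v_1/|v|\to u(\lambda)$. Equivalently, both coordinates of $v$ tend to infinity and $v_1/v_2\to\Psi_1(\rho-\lambda)/\Psi_1(\lambda)$.

## 3. Limits of ratios of point-to-point partition functions

For $x\in\mathbb N\times\mathbb Z_+$ and $y\in\mathbb Z_+\times\mathbb N$ define

$$
\eta_x(v)=\frac{Z_{x,v}}{Z_{x-e_1,v}}\quad(v\ge x),\qquad
\zeta_y(v)=\frac{Z_{y,v}}{Z_{y-e_2,v}}\quad(v\ge y).
$$

By (2.2), $\eta_x(v)\le w_{x-e_1}$, and for all $z\in\mathbb Z_+^2$ and $v\ge z+e_1+e_2$,

$$
\eta_{z+e_1}(v)+\zeta_{z+e_2}(v)=w_z. \tag{3.1}
$$

**Theorem 3.1** ([5, Theorem 4.1]). *Let $w$ be i.i.d. $\mathrm{Gamma}(\rho)$ weights. On the same probability space there are random variables $\{\xi^\lambda_x,\eta^\lambda_{x-e_2},\zeta^\lambda_{x-e_1}:\lambda\in(0,\rho),\,x\in\mathbb N^2\}$ with the following properties.*

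*(i) For each $\lambda$, $(\xi^\lambda,\eta^\lambda,\zeta^\lambda,w)$ is a $(\lambda,\rho)$ gamma system. If $(\tilde\xi,\tilde\eta,\tilde\zeta,w)$ is any $(\nu,\rho)$ gamma system with the same $w$, then $(\tilde\xi,\tilde\eta,\tilde\zeta)=(\xi^\nu,\eta^\nu,\zeta^\nu)$ almost surely.*

*(ii) Let a sequence $v\to\infty$ in direction $\lambda$. For all $x\in\mathbb N\times\mathbb Z_+$ and $y\in\mathbb Z_+\times\mathbb N$,*
$$\eta_x(v)\to\eta^\lambda_x\quad\text{and}\quad\zeta_y(v)\to\zeta^\lambda_y\qquad\text{almost surely},$$
*and for all $1\le p<\infty$,*
$$\|\log\eta_x(v)-\log\eta_x^\lambda\|_p\to0\quad\text{and}\quad\|\log\zeta_y(v)-\log\zeta_y^\lambda\|_p\to0 .$$

*(iii) Almost surely, $\eta^{\lambda_1}_x\le\eta^{\lambda_2}_x$ and $\zeta^{\lambda_1}_x\ge\zeta^{\lambda_2}_x$ for all $\lambda_1\le\lambda_2$. For each $\nu\in(0,\rho)$, almost surely, $\eta_x^\lambda\to\eta_x^\nu$, $\zeta_x^\lambda\to\zeta_x^\nu$ and $\xi_x^\lambda\to\xi_x^\nu$ as $\lambda\to\nu$. These statements hold at every $x$ where the variables are defined.*

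**Remark 3.2.** As in the proof in [5], the null set in the continuity statement depends on $\nu$. This cannot be avoided, since $\lambda\mapsto\eta^\lambda_x$ almost surely has a dense set of jumps [3]. In part (ii), the proof below gives one null set for all sequences in direction $\lambda$.

The remainder of the section is devoted to the proof. We begin with the inequality announced in the introduction.

**Lemma 3.3.** *Let $0<\alpha<\mu<\rho$, let $(\xi,\eta,\zeta,w)$ be an $(\alpha,\rho)$ gamma system, and fix $x\in\mathbb N\times\mathbb Z_+$. There are random variables $R_N\ge0$ with $\sum_{N\ge1}\|R_N\|_p<\infty$ for every $1\le p<\infty$ such that, almost surely,*

$$
\eta_x(v)\ge e^{-R_N}\eta_x\qquad\text{whenever }v\ge x,\quad |v-x|=N\ge1,\quad v_1-x_1\ge u(\mu)N. \tag{3.2}
$$

*Proof.* Split the points $y\ge x$ with $|y-x|=N$ into the set $L_N$ where $y_1-x_1\le u(\mu)N$ and the set $L_N'$ of the remaining points, of which there are at most $N$. By (2.4),

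$$
q_N:=\sum_{y\in L_N'}\frac{Z_{x,y}H_y}{H_x}
\qquad\text{satisfies}\qquad
1-q_N=\sum_{y\in L_N}\frac{Z_{x,y}H_y}{H_x}>0 .
$$

Put $R_N=-\log(1-q_N)$.

Let $v$ be as in (3.2). Each $y\in L_N$ has $|y|=|v|$ and $y_1\le v_1$, so $Z_{x,y}\le\eta_x(v)Z_{x-e_1,y}$ by Lemma A.1. Multiply by $H_y$, sum over $L_N$, and apply (2.4) at $x-e_1$:

$$
e^{-R_N}H_x\le\eta_x(v)\sum_{y\in L_N}Z_{x-e_1,y}H_y\le\eta_x(v)H_{x-e_1}.
$$

Since $H_x/H_{x-e_1}=\eta_x$, this is (3.2).

It remains to bound $R_N$. Keeping only the term $y=x+Ne_2$ in the sum for $1-q_N$ gives

$$
0\le R_N\le\sum_{j=0}^{N-1}\log\frac{w_{x+je_2}}{\zeta_{x+(j+1)e_2}},
\qquad\text{so}\qquad \|R_N\|_{2p}\le C_pN
$$

for a finite constant $C_p$. Next take $s\in(0,1]$ and $c>0$ from Lemma A.2. Since $q_N\le1$ and $t\mapsto t^s$ is subadditive,

$$
\mathbb E\,q_N^{2p}\le\mathbb E\,q_N^{s}\le Ne^{-cN}.
$$

Finally, $e^{R_N}\ge1+R_N$ implies $R_N\le q_N(1+R_N)$. By the Cauchy–Schwarz inequality,

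$$
\|R_N\|_p\le(Ne^{-cN})^{1/(2p)}(1+C_pN),
$$

and this is summable. ∎

*Proof of Theorem 3.1.* For every configuration of positive weights and every $\lambda\in(0,\rho)$, define

$$
\eta^\lambda_x=\lim_{k\to\infty}\ \inf\Big\{\eta_x(v):\ v\ge x,\ |v|\ge k,\ \Big|\frac{v_1}{|v|}-u(\lambda)\Big|\le\frac1k\Big\}.
$$

This is a measurable function of $w$ with values in $[0,w_{x-e_1}]$. It is the smallest limit point of $\eta_x(v)$ over all sequences in direction $\lambda$. Define $\zeta^\lambda_y$ in the same way from $\zeta_y(v)$, and set $\xi_x^\lambda=\eta_x^\lambda+\zeta^\lambda_x$ for $x\in\mathbb N^2$.

Reflection across the diagonal preserves the law of $w$, exchanges the two kinds of ratios, and turns direction $\lambda$ into direction $\rho-\lambda$. So each statement about $\eta^\lambda$ has a counterpart for $\zeta^{\rho-\lambda}$.

*Step 1: almost sure convergence.* Let $\alpha<\lambda$ and take any $(\alpha,\rho)$ gamma system $(\xi,\eta,\zeta,w)$, on any probability space. Apply Lemma 3.3 with some $\mu\in(\alpha,\lambda)$. Every sequence in direction $\lambda$ eventually satisfies the conditions in (3.2), and $R_N\to0$ almost surely. Hence

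$$
\eta_x\le\eta_x^\lambda\qquad\text{almost surely}, \tag{3.3}
$$

where $\eta_x^\lambda$ is computed from the weights $w$ of that system. By Lemma 2.2 such a system exists, and its weights $w$ are i.i.d. $\mathrm{Gamma}(\rho)$. So $\mathbb E\eta_x^\lambda\ge\alpha$ for every $\alpha<\lambda$. Thus $\mathbb E\eta^\lambda_x\ge\lambda$, and by reflection $\mathbb E\zeta_y^\lambda\ge\rho-\lambda$.

By (3.1), along every sequence in direction $\lambda$,

$$
\eta^\lambda_{z+e_1}\le\liminf\eta_{z+e_1}(v)\le\limsup\eta_{z+e_1}(v)\le w_z-\zeta^\lambda_{z+e_2}.
$$

The leftmost member has mean at least $\lambda$ and the rightmost has mean at most $\lambda$. Therefore

$$
\mathbb E\eta_x^\lambda=\lambda
\qquad\text{and}\qquad
\eta^\lambda_{z+e_1}+\zeta^\lambda_{z+e_2}=w_z\quad\text{almost surely}. \tag{3.4}
$$

On the event in (3.4), $\eta_{z+e_1}(v)\to\eta^\lambda_{z+e_1}$ along every sequence in direction $\lambda$, and then $\zeta_{z+e_2}(v)\to\zeta^\lambda_{z+e_2}$ by (3.1). This proves the almost sure limits in (ii).

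*Step 2: monotonicity and continuity.* Fix the weights and let $\lambda_1<\lambda_2$. Choose a sequence $v$ in direction $\lambda_2$ along which $\eta_x(v)\to\eta_x^{\lambda_2}$. Define $v'$ by $|v'|=|v|$ and $v'_1=\lfloor u(\lambda_1)|v|\rfloor$. Then $v'\to\infty$ in direction $\lambda_1$, and eventually $\eta_x(v')\le\eta_x(v)$ by Lemma A.1. Hence $\eta_x^{\lambda_1}\le\eta_x^{\lambda_2}$.

It follows that the one-sided limits $\eta_x^{\nu-}\le\eta_x^\nu\le\eta_x^{\nu+}$ exist. By (3.4) and dominated convergence all three have mean $\nu$, so they agree almost surely. Reflection gives the claims for $\zeta^\lambda$, and addition gives the claim for $\xi^\lambda$. This proves (iii).

*Step 3: identification and uniqueness.* Let $(\xi,\eta,\zeta,w)$ be any $(\nu,\rho)$ gamma system, on any probability space. In (3.3), let $\lambda\downarrow\nu$ along a sequence. By Step 2, $\eta_x\le\eta_x^\nu$ almost surely. Both sides have mean $\nu$, so they are equal. By (2.3) and (3.4), almost surely,

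$$
\zeta_{z+e_2}=w_z-\eta_{z+e_1}=\zeta^\nu_{z+e_2}
\qquad\text{and}\qquad
\xi_x=\eta_x+\zeta_x=\xi_x^\nu .
$$

This is the uniqueness in (i).

It also shows that $(\xi^\nu,\eta^\nu,\zeta^\nu,w)$ is a gamma system when $w$ is taken from the system built in Lemma 2.2. The law of this collection depends only on the law of $w$, and Definition 2.1 is a condition on that law. So it is a gamma system for any i.i.d. $\mathrm{Gamma}(\rho)$ weights, which completes (i).

*Step 4: convergence in $L^p$.* Fix $\alpha<\mu<\lambda$ and apply Lemma 3.3 to $(\xi^\alpha,\eta^\alpha,\zeta^\alpha,w)$. For all but finitely many terms of a given sequence in direction $\lambda$,

$$
\log\eta_x^\alpha-\sum_{N\ge1}R_N\ \le\ \log\eta_x(v)\ \le\ \log w_{x-e_1}.
$$

Both bounds lie in every $L^p$. By Step 1 and dominated convergence, $\log\eta_x(v)\to\log\eta_x^\lambda$ in $L^p$. Reflection gives the same for $\zeta$. ∎

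## Appendix: Auxiliary results

### A.1. Comparison lemma for partition functions

**Lemma A.1.** *Let the weights be positive and $x\in\mathbb N\times\mathbb Z_+$. If $y,v\ge x$, $|y|=|v|$ and $y_1\le v_1$, then $\eta_x(y)\le\eta_x(v)$. Equivalently,*
$$Z_{x,y}\,Z_{x-e_1,v}\le Z_{x,v}\,Z_{x-e_1,y}.$$

*Proof.* Take $\gamma\in\Pi_{x,y}$ and $\gamma'\in\Pi_{x-e_1,v}$. On the antidiagonal through $x$, the path $\gamma'$ is weakly to the left of $\gamma$. On the antidiagonal through $v$ it is weakly to the right. The difference of their first coordinates changes by at most one at each step, so the paths share a vertex.

Exchange their portions after the first shared vertex. The result is a pair in $\Pi_{x,v}\times\Pi_{x-e_1,y}$ with the same product of weights. The map is injective, because the same exchange undoes it. Summing over $(\gamma,\gamma')$ gives the inequality. ∎

### A.2. A fractional moment bound

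**Lemma A.2.** *Let $0<\alpha<\mu<\rho$. There are $s\in(0,1]$ and $c>0$ such that, in every $(\alpha,\rho)$ gamma system,*

$$
\mathbb E\big[(Z_{x,y}H_y/H_x)^s\big]\le e^{-cN}
$$

*for all $x\le y$ in $\mathbb Z_+^2$ with $|y-x|=N$ and $y_1-x_1\ge u(\mu)N$.*

*Proof.* Write $y-x=(i,j)$ and put
$$g(\nu)=i\Psi_0(\nu)+j\Psi_0(\rho-\nu),\qquad a=\min(\alpha,\rho-\mu),\qquad C=\Psi_1(a/2).$$

Consider a $(\nu,\rho)$ gamma system with $\nu\in\{\alpha,\mu\}$. The ratio $H_y/H_x$ is the product of $i$ variables $\eta$ from one row and $j$ variables $\zeta$ from one column. By Lemma 2.2 each of these two groups is i.i.d. For $|t|\le a/4$, the Cauchy–Schwarz inequality and Taylor's formula for $\log\Gamma$ give

$$
\log\mathbb E\big[(H_y/H_x)^t\big]
\le\frac i2\log\frac{\Gamma(\nu+2t)}{\Gamma(\nu)}+\frac j2\log\frac{\Gamma(\rho-\nu+2t)}{\Gamma(\rho-\nu)}
\le t\,g(\nu)+Ct^2N. \tag{A.1}
$$

Let $0<s\le a/8$. By (2.4), $Z_{x,y}\le H_x/H_y$ in every gamma system, and by Lemma 2.2 the law of $Z_{x,y}$ is the same in all of them. So (A.1) with $\nu=\mu$ and $t=-2s$ shows that, also in the $(\alpha,\rho)$ system,
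$$\log\mathbb E\big[Z_{x,y}^{2s}\big]\le-2s\,g(\mu)+4Cs^2N .$$
Combine this with (A.1) for $\nu=\alpha$ and $t=2s$, using Cauchy–Schwarz once more. In the $(\alpha,\rho)$ system we obtain

$$
\log\mathbb E\big[(Z_{x,y}H_y/H_x)^s\big]\le-s\big(g(\mu)-g(\alpha)\big)+4Cs^2N .
$$

Now
$$g'(\nu)=i\Psi_1(\nu)-j\Psi_1(\rho-\nu)=\big(\Psi_1(\nu)+\Psi_1(\rho-\nu)\big)\big(i-Nu(\nu)\big).$$
Since $i\ge Nu(\mu)$, we have $g(\mu)-g(\alpha)\ge\delta N$, where

$$
\delta=\int_\alpha^\mu\big(\Psi_1(\nu)+\Psi_1(\rho-\nu)\big)\big(u(\mu)-u(\nu)\big)\,d\nu>0 .
$$

Take $s=\min\{1,\,a/8,\,\delta/(8C)\}$ and $c=s\delta/2$. ∎
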